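\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\NG}{\operatorname{NG}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Rates for Fictitious Play and Best-Response Dynamics\\
in Identical Interest Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BL} proved that fictitious play (FP), combined with a running estimate of continuation payoffs, converges to stationary Nash equilibria in identical interest stochastic games with discount factor $\delta$. We determine how fast, for every game and every tie-breaking rule. Under their synchronous single-timescale procedure, payoffs converge at rate $\rho_n=n^{-(1-\delta)}$, and a faster update of the estimates gives $\rho_n=\log n/n$. The Nash gap of the last iterate is $O(\rho_n)$ with two players and $O(\rho_n^{2/3})$ with more. None of these exponents can be improved. For classical FP in a static identical interest game, the worst-case order of the Nash gap is exactly $\log n/n$ with two players and $(\log n/n)^{2/3}$ with three or more. The asynchronous single-timescale procedure converges at a polynomial rate in each ergodic game, but no exponent is valid for all such games. In continuous time, we show that the rate conjectured by \citet{Harris} holds for the potential and fails for the distance to equilibrium.
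\end{abstract}

\section{Introduction}

\emph{Whether fictitious play converges} in games of common interest is well understood. \citet{MS} proved that it does when a static game is repeated. \citet{BL} extended this to discounted stochastic games, where the players also learn what each state is worth. \emph{How fast it converges} is much less clear. \citet{BL} list this as an open problem and point out that it is open even with a single state.

The classical argument shows that the Nash gaps, weighted by $1/n$, are summable. This only yields some iterate among the first $n$ whose gap is $O(1/\log n)$. In continuous time, \citet{Harris} conjectured a rate of $1/T$ along each trajectory of a weighted potential game, and \citet{SK} confirmed it for almost every potential game and almost every starting point. In zero-sum games, FP has no universal polynomial rate at all \citep{DP,ALW}.

We show that identical interest games do have universal exponents, and we compute them. The difficulty lies in degenerate games. Their equilibria may form singular continua, along which play can drift forever. We therefore never use a limiting strategy profile. Our bounds are asymptotic: the exponents are explicit, while the constants depend on the game and on the realized path.

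\paragraph{Contributions.}
\begin{itemize}
\item We prove rates for both procedures of \citet{BL}, for all of their step sizes and for faster ones (Theorem~\ref{thm:main}). This contains their convergence theorem for identical interest games. To our knowledge, it also gives the first polynomial rate for classical FP that holds in every potential game (Corollary~\ref{cor:static}).
\item We prove matching lower bounds for the synchronous procedure (Theorem~\ref{thm:lower}). With one state they match up to a constant factor, logarithms included. They show that the last iterate can be strictly slower with three players than with two.
\item We show that the exponent of the asynchronous procedure must depend on the transitions of the game (Theorem~\ref{thm:async}).
\item We obtain the corresponding rates in continuous time (Theorem~\ref{thm:cont}) and apply them to Harris's conjecture (Corollary~\ref{cor:harris}).
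\end{itemize}

\paragraph{Outline}
Sections~\ref{sec:background} and~\ref{sec:related} fix notation and review earlier work. Section~\ref{sec:discrete} states the discrete-time results. Section~\ref{sec:cont} studies a perturbed best-response dynamics, and Section~\ref{sec:link} deduces the discrete-time upper bounds from it. Complete proofs are in the appendices.

\section{Background}\label{sec:background}

\paragraph{Stochastic games}
An identical interest stochastic game \citep{Shapley} has finite sets of states $S$, players $I$ and actions $A^i$. In state $s$, an action profile $a\in A=\prod_iA^i$ gives every player the reward $r_s(a)$, and the next state has law $P_s(a)$. The discount factor is $\delta\in(0,1)$. We extend $r_s$ and $P_s$ multilinearly to $X=\prod_i\Delta(A^i)$. A stationary profile $x\in X^S$ defines a reward vector $r(x)$, a stochastic matrix $P(x)$ and a payoff vector
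\[
V(x)=(1-\delta)\,(\Id-\delta P(x))^{-1}r(x).
\]

\begin{definition}[Nash gap]
$\NG(x)=\max_{i,s}\max_{y^i\in\Delta(A^i)^S}\big(V_s(y^i,x^{-i})-V_s(x)\big)$.
\end{definition}

Stationary deviations suffice against stationary opponents, so $x$ is a stationary Nash equilibrium if and only if $\NG(x)=0$ \citep{Fink}.

\begin{definition}[Ergodicity and visit ratio]
The game is \emph{ergodic} if, for some $T$, every state is reached from every state after $T$ steps with positive probability, whatever the actions. Each pure stationary profile then has a unique invariant law. Let $\underline\pi_s>0$ and $\overline\pi_s$ be the least and greatest mass that these laws give to $s$. The \emph{visit ratio} is $\kappa_*=\min_s\underline\pi_s/\overline\pi_s\in(0,1]$.
\end{definition}

\paragraph{The auxiliary game}
For $u\in\R^S$ and $y\in X$, let $f_{s,u}(y)=(1-\delta)r_s(y)+\delta P_s(y)\cdot u$, and write $f_u(x)=(f_{s,u}(x_s))_{s\in S}$. For a polynomial $F$ on $X$, define
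\[
G_F(y)=\max_{y'\in X}\nabla F(y)\cdot(y'-y)\ \ge 0 .
\]
When $F$ is multilinear, this is the sum over the players of their best unilateral gains. We write $\Delta_{s,u}$ for $G_{f_{s,u}}$. All norms are supremum norms.

\begin{proposition}[Residuals control the gap]\label{prop:res}
For all $x$ and $u$, with $g=f_u(x)-u$,
\[
\|V(x)-u\|\le\frac{\|g\|}{1-\delta},\qquad
\NG(x)\le\frac{2\|g\|+\max_s\Delta_{s,u}(x_s)}{1-\delta}.
\]
\end{proposition}

\begin{proof}
Every profile $x'$ satisfies $V(x')-u=(\Id-\delta P(x'))^{-1}(f_u(x')-u)$. Apply this to $x$ and to a unilateral deviation $x'$, for which $f_{s,u}(x'_s)-u_s\le g_s+\Delta_{s,u}(x_s)$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Fictitious play in stochastic games}
FP goes back to \citet{Brown} and \citet{Robinson}. \citet{LPX} and \citet{SPO} adapted it to zero-sum stochastic games, and \citet{BL} treated identical interest games. Later work covers smoothed responses with unknown transitions \citep{BL2}, independent value updates when one player controls the state \citep{SZO}, and payoff-based learning of approximate equilibria \citep{DAS}. For identical interest games these results give convergence without a rate. Our first step, Lemma~\ref{lem:conv}, is the monotonicity argument of \citet{BL}.

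\paragraph{Rates in static games}
The closest upper bound is the generic continuous-time result of \citet{SK}. It rests on convergence to a strict pure equilibrium, which fails in the games that are hardest here. In potential games, FP may need a time exponential in the number of actions, or doubly exponential in the number of players, to approach equilibrium \citep{BFH,PPSC,APPS}. Those results constrain the constants in our bounds, whereas we study the exponent of $n$ in a fixed game. Our examples steer play through ties, as in \citet{DP}. They also use synchronized players and an initial setup action, as in \citet{Wang} and \citet{ALW}.

\paragraph{Frank--Wolfe methods and \L{}ojasiewicz inequalities}
With identical interests, FP is the Frank--Wolfe method with step $1/(n+1)$. Fast rates for such prescribed steps are known under convexity or monotonicity assumptions \citep{WKP,Harks}. Kurdyka--\L{}ojasiewicz arguments have been applied to Frank--Wolfe variants that improve the objective at each step \citep{RZ,AK}, which FP need not do. Our Lemma~\ref{lem:loja} adapts the curve selection argument behind the inequality of \citet{BoL} to a product of simplices, and keeps the sharp constant. Our Lemma~\ref{lem:convex} is an approximate Hermite--Hadamard inequality. For two players it is akin to the improvement principle of \citet{MSela}.

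\section{Discrete Time: Rates for Fictitious Play}\label{sec:discrete}

\paragraph{Procedures}
We study the procedures of \citet{BL}. The players share an arbitrary initial estimate $u_0\in\R^S$ and prior $x_0\in X^S$. At stage $n\ge0$,
\begin{equation}\label{eq:fp}
\left\{\begin{aligned}
&u_{n+1}=u_n+\gamma_n\big(f_{u_n}(x_n)-u_n\big),\\
&x_{n+1,s}=x_{n,s}+\beta_{n,s}\,(a_{n,s}-x_{n,s}),\\
&a^i_{n,s}\in\operatorname*{arg\,max}_{b\in A^i}f_{s,u_n}(b,x^{-i}_{n,s}).
\end{aligned}\right.\tag{FP}
\end{equation}
In \emph{synchronous} FP (SFP), $\beta_{n,s}=1/(n+1)$ in every state. In \emph{asynchronous} FP (AFP), the game is actually played, and $\beta_{n,s}=1_{s_n=s}/s_n^\sharp$. Here $s_n$ is the current state and $s_n^\sharp$ counts the visits to $s$ up to and including stage $n$. Ties may be broken in any way that depends on the past.

\paragraph{Update steps}
Let $\Gamma_n=\sum_{k<n}\gamma_k$. We assume that for some $c>0$,
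\begin{equation}\label{H}
0\le\gamma_n\le1,\qquad \Gamma_n\to\infty,\qquad \gamma_n\le\frac{c}{n+1}\ \text{ for large }n.\tag{H}
\end{equation}
\citet{BL} take $\gamma_n=\alpha_n/\sigma_n$, where $\alpha_n$ is positive and non-increasing, $\sigma_n=\sum_{k\le n}\alpha_k$, and $\sum_n\gamma_n=\infty$. Their steps satisfy \eqref{H} with $c=1$. Moreover $e^{\Gamma_n}\asymp\sigma_n$, because $\prod_{k=1}^n(1-\gamma_k)=\sigma_0/\sigma_n$ and $\sum_k\gamma_k^2<\infty$.

\begin{theorem}[Rates of FP in identical interest stochastic games]\label{thm:main}
Assume \eqref{H}. Consider SFP in any game, and set $\bar\kappa=1$, or AFP in an ergodic game, and set $\bar\kappa=\kappa_*$. Let $\rho_n$ be any one of
\begin{enumerate}[label=(\roman*)]
\item $e^{-(1-\delta)\Gamma_n}$, if $c(1-\delta)<\bar\kappa$;
\item $\log n/n$, for SFP, if $c(1-\delta)>1$ and $\Gamma_n=c\log n+O(1)$;
\item $e^{-\lambda\Gamma_n}$, where $0<\lambda<\min(1-\delta,\bar\kappa/c)$.
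\end{enumerate}
On every path of SFP, and on almost every path of AFP, there is a stationary equilibrium payoff $u^*$ such that
\[
\|u_n-u^*\|+\|V(x_n)-u^*\|+\frac1n\sum_{k=n}^{2n}\NG(x_k)=O(\rho_n),
\]
and
\[
\NG(x_n)=\begin{cases}O(\rho_n)&\text{with two players,}\\ O(\rho_n^{2/3})&\text{with any number of players.}\end{cases}
\]
\end{theorem}

The proof is in Section~\ref{sec:link}.

\paragraph{Remark:}
For the steps of \citet{BL}, case (i) gives $\rho_n=\sigma_n^{-(1-\delta)}$. It always applies to SFP. It applies to AFP if $1-\delta<\kappa_*$, or if $n\gamma_n\to0$. Case (ii) is reached with $\gamma_n=c/(n+c)$ and $c>1/(1-\delta)$.

\medskip
With one state, the estimate $u_n$ does not affect play, so we may choose the steps of case (ii). A weighted potential game has the same FP paths as the identical interest game given by its potential, and the two Nash gaps differ by a bounded factor. This gives the following.

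\begin{corollary}[Classical FP]\label{cor:static}
Along every FP path of a finite weighted potential game, the potential is within $O(\log n/n)$ of its limit. The Nash gap is $O(\log n/n)$ with two players and $O((\log n/n)^{2/3})$ in general.
\end{corollary}

\begin{theorem}[Optimality of the rates]\label{thm:lower}
Fix $\delta\in(0,1)$ and $m\ge3$. For each statement below, there are an identical interest game and a path of SFP that satisfy it.
\begin{enumerate}[label=(\alph*)]
\item One state, two players: $\|V(x_n)-u^*\|$ and $\NG(x_n)$ are $\Omega(\log n/n)$.
\item One state, $m$ players: $\NG(x_n)=\Omega((\log n/n)^{2/3})$ along a subsequence.
\item Given steps satisfying \eqref{H} with $c(1-\delta)<1$, two players: $\|u_n-u^*\|$ and $\NG(x_n)$ are $\Omega(e^{-(1-\delta)\Gamma_n})$.
\item Given such steps and $\lambda>1-\delta$, $m$ players: $\NG(x_n)\ge e^{-2\lambda\Gamma_n/3}$ infinitely often.
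\end{enumerate}
\end{theorem}

With one state AFP and SFP coincide, so (a) and (b) apply to both. The next result shows that the visit ratio cannot simply be removed from Theorem~\ref{thm:main}.

\begin{theorem}[No universal exponent for AFP]\label{thm:async}
Let $\gamma_n=1/(n+1)$, $\delta\in(0,1)$ and $\epsilon>0$. There are an ergodic identical interest game with two states and four players, and a tie-breaking rule, such that under AFP, with positive probability, $\NG(x_n)\ge n^{-\epsilon}$ infinitely often.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:async} (sketch)]
Ties allow exact FP to follow any continuous-time path whose best-response errors are $O(1/n)$. Such errors can add one play to the count of a suboptimal action each time $n$ is multiplied by a constant. This builds up a payoff deficit of order $\log n/n$. With three players, a deficit $\mathcal E$ can be moved into a cubic term and released over a distance $\mathcal E^{1/3}$, where the slope is $\mathcal E^{2/3}$. For AFP, ties also control the visits, so a deficit can be kept in a state while that state is rarely visited. Complete proofs are in Appendices~\ref{app:lower} and~\ref{app:async}.
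\end{proof}

\section{Continuous Time: Rates for Best-Response Dynamics}\label{sec:cont}

\paragraph{Perturbed dynamics}
The time $t$ plays the role of $\log n$. We consider bounded Lipschitz functions $(u,x)$ on $[t_0,\infty)$ such that, almost everywhere,
\begin{equation}\label{eq:pbrd}
\left\{\begin{aligned}
&\dot u=\gamma(t)\big(f_u(x)-u+\xi(t)\big), &&\|\xi(t)\|\le\eps(t),\\
&\dot x_s=\beta_s(t)\,(a_s(t)-x_s), &&a_s(t)\in X,\\
&\nabla f_{s,u}(x_s)\cdot(a_s(t)-x_s)\ge\Delta_{s,u}(x_s)-\eps(t).
\end{aligned}\right.\tag{PBRD}
\end{equation}
The rates are measurable. With $\Gamma(t)=\int_{t_0}^t\gamma$, we assume
\begin{equation}\label{Hc}
0\le\gamma\le c,\qquad\Gamma(t)\to\infty,\qquad 0<\kappa\le\beta_s\le B,\qquad \eps(t)=Ke^{-\nu t},\quad \nu\ge\kappa.\tag{H$'$}
\end{equation}
The best-response dynamics of \citet{BL} have no errors, so they satisfy \eqref{eq:pbrd} with $\nu$ arbitrarily large.

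\begin{theorem}[Rates of the perturbed dynamics]\label{thm:cont}
Assume \eqref{Hc}, and let $\rho(t)$ be any one of
\begin{enumerate}[label=(\roman*)]
\item $e^{-(1-\delta)\Gamma(t)}$, if $c(1-\delta)<\kappa$;
\item $e^{-\kappa t}$ when $\nu>\kappa$, or $te^{-\kappa t}$ when $\nu=\kappa$, if $c(1-\delta)>\kappa$ and $\Gamma(t)=ct+O(1)$;
\item $e^{-\lambda\Gamma(t)}$, where $0<\lambda<\min(1-\delta,\kappa/c)$.
\end{enumerate}
Along every solution of \eqref{eq:pbrd}, $u$ has a limit $u^*$, and for each state $s$,
\[
\|u-u^*\|+\|f_u(x)-u\|+\int_t^{t+1}\Delta_{s,u}(x_s)=O(\rho(t)).
\]
Moreover $\Delta_{s,u}(x_s)$ is $O(\rho(t)^{2/3})$, and it is $O(\rho(t))$ with two players.
\end{theorem}

\begin{proof}[Sketch of proof]
There are three ingredients. First, when a polynomial lies a small amount $\ell$ below a given level, some short feasible move has first-order gain $(1-o(1))\ell$ (Lemma~\ref{lem:loja}). Because the move is short, this survives the error in $u$. Second, the combination $u^*-u-(c/\kappa)(f_u(x)-u)$ then satisfies a maximum principle with rate $(1-\delta)\gamma$, however $P(x)$ varies. Third, after a change of time, the gap is convex up to cubic terms (Lemma~\ref{lem:convex}). A peak of height $h$ therefore lasts for a time of order at least $\sqrt h$ and raises the payoff by at least a constant times $h^{3/2}$. With two players there are no cubic terms. The complete proof is in Appendix~\ref{app:cont}.
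\end{proof}

\paragraph{Harris's conjecture}
Consider the static dynamics $\dot x\in\mathrm{BR}(x)-x$. In this time scale, the rate conjectured by \citet[Conjecture~25]{Harris} is $O(e^{-t})$, with a constant that may depend on the trajectory. \citet{SK} formulate it for the distance to the set of equilibria.

\begin{corollary}\label{cor:harris}
Along every trajectory in a finite weighted potential game, the potential is within $O(e^{-t})$ of its limit. The Nash gap is $O(e^{-t})$ with two players and $O(e^{-2t/3})$ in general. The distance to the set of equilibria need not be $O(e^{-t})$.
\end{corollary}

\begin{proof}
For the bounds, apply Theorem~\ref{thm:cont}(ii) with one state, $\beta\equiv\kappa=1$, $\gamma\equiv c>1/(1-\delta)$ and $\nu=2$.

For the last claim, take four players with actions $\{0,1\}$, who play $1$ with probabilities $p$, $\frac12+v$, $\frac12+\zeta$ and $\frac12+\zeta'$. Let the common payoff be $-p+v(\zeta\zeta'-p)$. For $t\ge2$, set $p=e^{-t}$, $v=0$ and $\zeta=\zeta'=e^{-t/2}$. The first player strictly prefers $0$ and the others are indifferent, so this is a trajectory. An equilibrium near its limit has $p=0$, and its second player mixes, which forces $\zeta\zeta'=0$. The distance to the equilibria is thus at least $e^{-t/2}$ for large $t$.
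\end{proof}

\section{Linking Discrete and Continuous Rates}\label{sec:link}

A qualitative stochastic approximation theorem would lose the rate. Instead, we interpolate each path and bound the errors explicitly.

\begin{proposition}[Interpolation]\label{prop:link}
Assume \eqref{H}. For every path of SFP there is a solution of \eqref{eq:pbrd} that satisfies \eqref{Hc} with $\kappa=\nu=1$ and
\[
\|u(\log n)-u_n\|+\|x(\log n)-x_n\|=O(n^{-\nu}),\qquad \Gamma(\log n)=\Gamma_n+O(1).
\]
The same holds almost surely for AFP in an ergodic game, for any $0<\kappa<\kappa_*$ and $\kappa<\nu<1$.
\end{proposition}

The proof is in Appendix~\ref{app:link}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cont} to the interpolated path. For AFP, take $\kappa$ close enough to $\kappa_*$ to preserve the strict inequality in (i) or (iii). In every case $n^{-\nu}=O(\rho_n)$. The maps $f_u(x)-u$ and $\Delta_{s,u}(x_s)$ are Lipschitz on bounded sets. Hence the pointwise bounds pass to $(u_n,x_n)$, and the integral bound passes to the average over $n\le k\le2n$. Proposition~\ref{prop:res} gives the claims on $V(x_n)$ and $\NG(x_n)$. By continuity, every limit point of $(x_n)$ is a stationary equilibrium with payoff $u^*$.
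\end{proof}

\section{Conclusion}

The speed of synchronous FP in identical interest stochastic games is governed by two quantities. One is the rate $e^{-(1-\delta)\Gamma_n}$ at which the initial estimates are forgotten. The other is a floor of $\log n/n$, caused by simultaneous discrete updates. From three players on, the last iterate can lose a further power $2/3$.

Several questions remain. Theorem~\ref{thm:lower}(d) matches the upper bound only in the exponent. For AFP with $c(1-\delta)\ge\kappa_*$, we do not know the best exponent as a function of the transitions. In continuous time, with three or more players, we do not know whether the Nash gap is always $O(e^{-t})$. Finally, our lower bounds use history-dependent tie-breaking. A fixed rule might do better, although in zero-sum games slow convergence persists without ties \citep{ALW}.

\begin{thebibliography}{99}\small
\bibitem[Abernethy et~al.(2026)]{ALW} J.~Abernethy, J.~Lazarsfeld and A.~Wibisono. Arbitrarily slow polynomial convergence of fictitious play. arXiv:2610.08768, 2026.
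\bibitem[Aktas and Kroer(2025)]{AK} F.~S. Aktas and C.~Kroer. Strongly convex maximization via the Frank--Wolfe algorithm with the Kurdyka--\L{}ojasiewicz inequality. arXiv:2505.00221, 2025.
\bibitem[Anagnostides et~al.(2026)]{APPS} I.~Anagnostides, I.~Panageas, N.~Patris and T.~Sandholm. (Doubly) exponential lower bounds for follow the regularized leader in potential games. arXiv:2601.23248, 2026.
\bibitem[Baudin and Laraki(2022a)]{BL} L.~Baudin and R.~Laraki. Fictitious play and best-response dynamics in identical interest and zero-sum stochastic games. \emph{ICML}, 2022. arXiv:2111.04317.
\bibitem[Baudin and Laraki(2022b)]{BL2} L.~Baudin and R.~Laraki. Smooth fictitious play in stochastic games with perturbed payoffs and unknown transitions. \emph{NeurIPS}, 2022. arXiv:2207.03109.
\bibitem[Bochnak et~al.(1998)]{BCR} J.~Bochnak, M.~Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
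\bibitem[Bochnak and \L{}ojasiewicz(1971)]{BoL} J.~Bochnak and S.~\L{}ojasiewicz. A converse of the Kuiper--Kuo theorem. In \emph{Liverpool Singularities Symposium I}, Lecture Notes in Mathematics 192. Springer, 1971.
\bibitem[Brandt et~al.(2013)]{BFH} F.~Brandt, F.~Fischer and P.~Harrenstein. On the rate of convergence of fictitious play. \emph{Theory of Computing Systems}, 53, 2013.
\bibitem[Brown(1951)]{Brown} G.~W. Brown. Iterative solution of games by fictitious play. In \emph{Activity Analysis of Production and Allocation}. Wiley, 1951.
\bibitem[Daskalakis and Pan(2014)]{DP} C.~Daskalakis and Q.~Pan. A counter-example to Karlin's strong conjecture for fictitious play. \emph{FOCS}, 2014.
\bibitem[Donmez et~al.(2026)]{DAS} A.~S. Donmez, Y.~Arslantas and M.~O. Sayin. Actor-dual-critic dynamics for zero-sum and identical-interest stochastic games. arXiv:2602.00606, 2026.
\bibitem[Fink(1964)]{Fink} A.~M. Fink. Equilibrium in a stochastic $n$-person game. \emph{J. Sci. Hiroshima Univ. Ser. A-I}, 28, 1964.
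\bibitem[Harks(2026)]{Harks} T.~Harks. Last-iterate convergence of Frank--Wolfe for nonlinear variational inequalities on polytopes. arXiv:2610.17127, 2026.
\bibitem[Harris(1998)]{Harris} C.~Harris. On the rate of convergence of continuous-time fictitious play. \emph{Games and Economic Behavior}, 22, 1998.
\bibitem[Leslie et~al.(2020)]{LPX} D.~S. Leslie, S.~Perkins and Z.~Xu. Best-response dynamics in zero-sum stochastic games. \emph{Journal of Economic Theory}, 189, 2020.
\bibitem[Monderer and Sela(1997)]{MSela} D.~Monderer and A.~Sela. Fictitious play and no-cycling conditions. Working paper, 1997.
\bibitem[Monderer and Shapley(1996)]{MS} D.~Monderer and L.~S. Shapley. Fictitious play property for games with identical interests. \emph{Journal of Economic Theory}, 68, 1996.
\bibitem[Panageas et~al.(2023)]{PPSC} I.~Panageas, N.~Patris, S.~Skoulakis and V.~Cevher. Exponential lower bounds for fictitious play in potential games. arXiv:2310.02387, 2023.
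\bibitem[Puterman(1994)]{Put} M.~L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem[Rinaldi and Zeffiro(2020)]{RZ} F.~Rinaldi and D.~Zeffiro. Avoiding bad steps in Frank--Wolfe variants. arXiv:2012.12737, 2020.
\bibitem[Robinson(1951)]{Robinson} J.~Robinson. An iterative method of solving a game. \emph{Annals of Mathematics}, 54, 1951.
\bibitem[Sayin et~al.(2020)]{SPO} M.~O. Sayin, F.~Parise and A.~Ozdaglar. Fictitious play in zero-sum stochastic games. arXiv:2010.04223, 2020.
\bibitem[Sayin et~al.(2022)]{SZO} M.~O. Sayin, K.~Zhang and A.~Ozdaglar. Fictitious play in Markov games with single controller. arXiv:2205.11389, 2022.
\bibitem[Shapley(1953)]{Shapley} L.~S. Shapley. Stochastic games. \emph{PNAS}, 39, 1953.
\bibitem[Swenson and Kar(2017)]{SK} B.~Swenson and S.~Kar. On the exponential rate of convergence of fictitious play in potential games. arXiv:1707.08055, 2017.
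\bibitem[Wang(2025)]{Wang} Y.~Wang. Tie-breaking agnostic lower bound for fictitious play. Preprint, 2025.
\bibitem[Wirth et~al.(2022)]{WKP} E.~Wirth, T.~Kerdreux and S.~Pokutta. Acceleration of Frank--Wolfe algorithms with open-loop step-sizes. arXiv:2205.12838, 2022.
\end{thebibliography}

\appendix

\section{Rates of Best-Response Dynamics in Identical Interest Stochastic Games}\label{app:cont}

We prove Theorem~\ref{thm:cont}, using the lemmas of Appendix~\ref{app:tech}. We may assume $K>0$. Write $P=P(x(t))$, $g=f_u(x)-u$ and $\Delta_s=\Delta_{s,u}(x_s)$, and let $\beta\Delta$ be the vector $(\beta_s\Delta_s)_s$. For $z\in\R^S$, let $[z]=\max(0,\max_sz_s)$. Inequalities between vectors are componentwise, and $C$ is a constant that may change from line to line. By \eqref{eq:pbrd}, almost everywhere,
\begin{equation}\label{eq:deriv}
\begin{gathered}
\dot u=\gamma g+O(\eps),\qquad
\tfrac{d}{dt}f_u(x)=\beta\Delta+\delta\gamma Pg+O(\eps),\\
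\dot g=\beta\Delta-\gamma(\Id-\delta P)g+O(\eps).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:conv}
The vectors $u$ and $f_u(x)$ have a common limit $u^*$. With $e=u^*-u$, $w=[-g]$, $D=[e]$ and $E=\|e\|+\|g\|$,
\begin{equation}\label{eq:w}
\dot w\le-(1-\delta)\gamma w+C\eps,\qquad E\le C(D+w+\eps).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta\ge0$, Lemma~\ref{lem:max} applied to $-g$ gives the first inequality. Integrating it yields $\int_t^\infty\gamma w\le C(w(t)+\eps(t))$. By \eqref{eq:deriv}, every coordinate of $u$ and of $f_u(x)$ has derivative at least $-\gamma w-C\eps$, which is integrable. These coordinates are bounded, so they converge. The limit of $g$ is $0$, since otherwise $\Gamma\to\infty$ would make $u$ unbounded.

Integrating the same lower bound over $[t,\infty)$ shows that $e$ and $u^*-f_u(x)=e-g$ are at least $-C(w+\eps)$. Together with $e\le D$ and $g\ge-w$, this bounds $E$.
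\end{proof}

Set $\lambda_1=1-\delta$, $\lambda_2=\kappa/c$, $z=e-g/\lambda_2$ and $Z=[z]$.

\begin{lemma}\label{lem:key}
There is $\eta>0$ such that, for almost every large $t$,
\begin{equation}\label{eq:ZD}
\dot Z\le-\lambda_1\gamma Z+C\gamma E^{1+\eta}+C\eps,\qquad
\dot D\le-\lambda_2\gamma(D-Z)+C\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=u^*-f_{u^*}(x)$. Since $f_{u^*}(x)=f_u(x)+\delta Pe$, we have $\ell=(\Id-\delta P)e-g$, so $\|\ell\|\le2E\to0$. We claim that, for large $t$,
\begin{equation}\label{eq:gaplow}
\Delta_s\ge\ell_s-CE^{1+\eta}.
\end{equation}
This is clear if $\ell_s\le0$. Otherwise apply Lemma~\ref{lem:loja} to the fixed polynomial $f_{s,u^*}$ and the level $u_s^*$, with $\eta$ common to all states. It gives $y\in X$ with $\|y-x_s\|\le\ell_s^\eta$ and $\nabla f_{s,u^*}(x_s)\cdot(y-x_s)\ge\ell_s-\ell_s^{1+\eta}$. Replacing $u^*$ by $u$ changes the left side by at most $C\|e\|\ell_s^\eta$. This proves \eqref{eq:gaplow}.

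Now $\beta_s/\lambda_2\ge c\ge\gamma$ and $\Delta\ge0$. By \eqref{eq:deriv} and \eqref{eq:gaplow},
\begin{align*}
\dot z&\le-\gamma g-\gamma\Delta+\frac{\gamma}{\lambda_2}(\Id-\delta P)g+C\eps\\
&\le-\gamma(\Id-\delta P)e+\frac{\gamma}{\lambda_2}(\Id-\delta P)g+C\gamma E^{1+\eta}+C\eps\\
&=-\gamma(\Id-\delta P)z+C\gamma E^{1+\eta}+C\eps.
\end{align*}
Lemma~\ref{lem:max} gives the bound on $\dot Z$. The bound on $\dot D$ follows from the first part of that lemma and $\dot e=-\lambda_2\gamma(e-z)+O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:rate}
In each case of Theorem~\ref{thm:cont}, $E=O(\rho)$.
\end{lemma}

\begin{proof}
\emph{Case (iii).} Let $\lambda<\min(\lambda_1,\lambda_2)$. Choose $\theta>0$ so small that $\lambda'=\min(\lambda_1-\theta\lambda_2,\lambda_2)>\lambda$, and put $Y=Z+\theta(D+w)$. By \eqref{eq:w} and \eqref{eq:ZD},
\[
\dot Y\le-\lambda'\gamma Y+C\gamma E^{1+\eta}+C\eps .
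\]
Since $E\to0$ and $E\le C(Y+\eps)$, eventually $\dot Y\le-\lambda\gamma Y+C\eps$. The function $e^{\lambda\Gamma}\eps$ is integrable and bounded, because $c\lambda<\kappa\le\nu$. Hence $Y$ and $E$ are $O(e^{-\lambda\Gamma})$.

In the other two cases we use this bound with $\lambda(1+\eta)>\min(\lambda_1,\lambda_2)$.

\emph{Case (i).} Here $\lambda_1<\lambda_2$, and $e^{\lambda_1\Gamma}(\gamma E^{1+\eta}+\eps)$ is integrable. So $w$ and $Z$ are $O(e^{-\lambda_1\Gamma})$. The function $\tilde D=e^{\lambda_1\Gamma}D$ then satisfies
\[
\tfrac{d}{dt}\tilde D\le-(\lambda_2-\lambda_1)\gamma\tilde D+C\gamma+Ce^{\lambda_1\Gamma}\eps ,
\]
so it is bounded. We conclude by \eqref{eq:w}.

\emph{Case (ii).} Here $\gamma E^{1+\eta}=O(e^{-\kappa't})$ for some $\kappa'$ with $\kappa<\kappa'<c\lambda_1$. Let $\nu'=\min(\kappa',\nu)$. Since $\Gamma(t)=ct+O(1)$, variation of constants gives $w+Z=O(e^{-\nu't})$, and then
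\[
D(t)\le Ce^{-\kappa t}+C\int_{t_0}^te^{-\kappa(t-h)}e^{-\nu'h}\,dh .
\]
This is $O(e^{-\kappa t})$ if $\nu>\kappa$, and $O(te^{-\kappa t})$ if $\nu=\kappa$. We conclude by \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
In every case $t\eps(t)=O(\rho(t))$, and $\rho(t+h)\asymp\rho(t)$ for bounded $h$. Lemma~\ref{lem:rate} bounds $\|e\|$ and $\|g\|$. Integrating the second equation of \eqref{eq:deriv} over $[t,t+1]$ gives $\kappa\int_t^{t+1}\Delta_s=O(\rho(t))$.

Fix a state $s$ and a large time $t_1$. Put $F=f_{s,u(t_1)}$ and use the local time $h=\int_{t_1}^t\beta_s$, in which $dx_s/dh=a_s-x_s$. For $|h|\le1$ we have $|t-t_1|\le|h|/\kappa$. Since $\dot u=O(\rho)$, it follows that $\|u(t)-u(t_1)\|\le C\rho(t_1)|h|$. Therefore, on this interval,
\[
\nabla F(x_s)\cdot(a_s-x_s)\ge G_F(x_s)-C\eps(t_1)-C\rho(t_1)|h|,
\qquad |F(x_s)-u_s^*|\le C\rho(t_1).
\]
Lemma~\ref{lem:convex} applies, with a constant independent of $t_1$ because $u$ is bounded. Its term $\epsilon\log(1/\epsilon)$ is $O(t_1\eps(t_1))=O(\rho(t_1))$. Thus $\Delta_s(t_1)=O(\rho(t_1)^{2/3})$. With two players $F$ has degree at most two, and $\Delta_s(t_1)=O(\rho(t_1))$.
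\end{proof}

\section{Interpolation of Discrete-Time Fictitious Play}\label{app:link}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
The sequence $u_n$ is bounded by $\max(\|u_0\|,\|r\|)$, since $\gamma_n\in[0,1]$. Cut time into blocks, starting from a large $n_0$, by setting $n_{j+1}=n_j+L(n_j)$. Take $L(n)=1$ for SFP and $L(n)=\lceil\log^2n\rceil$ for AFP.

\emph{Visits under AFP.} Fix a state $s$. Consider the Markov decision process whose actions are the profiles in $A$ and whose reward is the indicator of $s$. All its stationary policies give irreducible chains. So the average-reward optimality equation has a solution, with gain $\overline\pi_s$ \citep[Section~8.4]{Put}. In particular, some $h\in\R^S$ satisfies
\[
1_{s'=s}+P_{s'}(a)\cdot h\le\overline\pi_s+h_{s'}\qquad\text{for all }s',a.
\]
Sum this along $L$ consecutive stages. The number of visits to $s$ is at most $\overline\pi_sL+2\|h\|$ plus a sum of $L$ bounded martingale differences. The symmetric lower bound holds with $\underline\pi_s$. Fix $\theta>0$. By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, almost surely the frequency of $s$ in every late block lies in $[\underline\pi_s-\theta,\overline\pi_s+\theta]$.

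\emph{Empirical actions.} Let $N_s(n)$ count the updates of $x_s$ before stage $n$. Then $N_s(n)x_{n,s}$ is the sum of the profiles used in these updates. Interpolate $N_s$ and $N_sx_s$ affinely in $T\in[n_j,n_{j+1}]$, and put $t=\log T$. Then
\[
\dot x_s=\beta_s(a_s-x_s),\qquad \beta_s=TN_s'(T)/N_s(T),
\]
where $a_s\in X$ is the average of the profiles used at $s$ in the block. For SFP, $\beta_s=1$. For AFP, eventually
\[
\frac{\underline\pi_s-\theta}{\overline\pi_s+2\theta}\le\beta_s\le\frac1{\underline\pi_s-2\theta},
\]
and the left side exceeds $\kappa$ when $\theta$ is small.

\emph{Estimates.} Interpolate $u_n$ and $\Gamma_n$ affinely in $t$ on each block. The slope $\gamma(t)$ of the latter is at most $c$, because $\gamma_k\le c/(k+1)\le c\log(1+1/k)$. Moreover $\dot u$ equals $\gamma(t)$ times a convex combination of the vectors $f_{u_k}(x_k)-u_k$ of the block.

\emph{Errors.} Within the block starting at $n$, all discrete and interpolated values of $(u,x)$ are within $O(L(n)/n)$ of each other. Each played profile satisfies
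\[
\nabla f_{s,u_k}(x_{k,s})\cdot(a_{k,s}-x_{k,s})=\Delta_{s,u_k}(x_{k,s}),
\]
and both sides are Lipschitz in $(u_k,x_k)$. Hence \eqref{eq:pbrd} holds with errors $O(L(n)/n)=O(e^{-\nu t})$.
\end{proof}

\section{Lower Bounds for Synchronous Fictitious Play}\label{app:lower}

In the examples, action sets may depend on the state. This is harmless, since actions can be duplicated.

\subsection{From Paths to Games}

Let $\Phi$ and $\psi$ be polynomials on $\R^d$, let $U(t)$ be bounded, and put $\Phi_t=\Phi+U(t)\psi$. For these polynomials, the gap $G$ is taken over the cube $[0,1]^d$. We call $\partial_j\Phi_t$ the \emph{force} on coordinate $j$.

\begin{definition}
A Lipschitz path $y:[t_0,\infty)\to[0,1]^d$ is \emph{admissible} if $a=y+\dot y$ lies in $[0,1]^d$ and, for some $K$, every $j$ and almost every $t$,
\[
a_j>0\ \Rightarrow\ \partial_j\Phi_t(y)\ge-Ke^{-t},\qquad
a_j<1\ \Rightarrow\ \partial_j\Phi_t(y)\le Ke^{-t}.
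\]
\end{definition}

\begin{lemma}[Realization]\label{lem:real}
Let $y$ be admissible and $m\ge\max(2,\deg\Phi,\deg\psi)$. Let $(U_n)$ be bounded, with $U_n=U(t)+O(1/n)$ for $\log n\le t<\log(n+1)$. There are $m$-player common payoff functions $R$ and $R'$, a prior $x_0$, and a sequence of action profiles with empirical frequencies $x_n$, such that the profile at round $n$ is a best response to $x_n$ in the game $R+U_nR'$. Moreover,
\[
R(x_n)=\Phi(y(\log n))+O(1/n),\qquad G_R(x_n)\ge G_\Phi(y(\log n))-O(1/n).
\]
\end{lemma}

\begin{proof}
\emph{Rounding.} Extend $y$ as a constant before $t_0$, and let $Y(T)=Ty(\log T)$. Then $Y(0)=0$ and $Y'(T)=a(\log T)$. Put
\[
b_n=\lfloor Y(n+1)\rfloor-\lfloor Y(n)\rfloor\in\{0,1\}^d,\qquad \bar y_n=\frac1n\sum_{k<n}b_k .
\]
On the interval $[\log n,\log(n+1)]$ we have $\|\bar y_n-y(t)\|\le2/n$. If $b_{n,j}=1$, then $a_j>0$ on a subset of this interval of positive measure. If $b_{n,j}=0$, then $a_j<1$ on such a subset. Put $\varsigma_{n,j}=2b_{n,j}-1$. For some $K'$ and all $n\ge1$, we get
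\begin{equation}\label{eq:sign}
\varsigma_{n,j}\,\partial_j(\Phi+U_n\psi)(\bar y_n)\ge-K'/n .
\end{equation}
The finitely many $n<e^{t_0}$ are covered by enlarging $K'$.

\emph{Helpers.} For each $j$ add four coordinates, called helpers, labelled by a parity and a sign. A helper of sign $+$ plays in $\{0,1,2\}$, and a helper of sign $-$ plays in $\{-1,0,1\}$. Put
\[
\tilde\Phi=\Phi-\frac{K'}2\sum_j\ \sum_{h\text{ helper of }j}(h-y_j)^2 .
\]
We maintain the following invariant before each round $n\ge1$. The helper of $j$ with the parity of $n$ and the sign $\varsigma_{n,j}$ has empirical mean $\bar y_{n,j}+\varsigma_{n,j}/n$. The other three have mean $\bar y_{n,j}$.

At round $n$, coordinate $j$ plays $b_{n,j}$. The helpers add $K'\varsigma_{n,j}/n$ to its force, so by \eqref{eq:sign} this choice maximizes the linearization of $\tilde\Phi+U_n\psi$. The displaced helper has force $-K'\varsigma_{n,j}/n$. It plays its extreme action in that direction, which is $1-b_{n,j}$, and this cancels its displacement. The other helpers have zero force. They play $b_{n,j}$, except the one with the parity of $n+1$ and the sign $\varsigma_{n+1,j}$, which plays $b_{n,j}+\varsigma_{n+1,j}$. This restores the invariant. At round $0$, all four helpers follow this last rule.

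\emph{Players.} An action of a player is a choice for all coordinates, viewed as a vector. Let $R$ and $R'$ be the polarizations of $\tilde\Phi$ and $\psi$. These are the symmetric functions of $m$ vectors that are affine in each and agree with $\tilde\Phi$ and $\psi$ on the diagonal. Let all players follow the plan above, with common empirical mean $\tilde y$. A player who chooses the vector $b$ receives
\[
(\tilde\Phi+U_n\psi)(\tilde y)+\tfrac1m\nabla(\tilde\Phi+U_n\psi)(\tilde y)\cdot(b-\tilde y).
\]
So the planned action is a best response at every round $n\ge1$ at which \eqref{eq:sign} holds. The helper terms change the value by $O(K'/n^2)$ and the gradient by $O(K'/n)$, which gives the two estimates.

Finally, give each player a setup action. Set $R=-L$ and $R'=0$ whenever someone plays it, and take it as the prior. At round $0$ all actions are tied. Afterwards the setup action has frequency zero, and it is never better than the planned action if $L$ is large.
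\end{proof}

\begin{lemma}[Three players suffice]\label{lem:deg}
Let $U$ be Lipschitz and $y$ admissible for $(\Phi,\psi)$. There are polynomials $\hat\Phi,\hat\psi$ of degree at most three, in more variables, and an admissible path $\hat y$ for them, with $G_{\hat\Phi_t}(\hat y(t))=G_{\Phi_t}(y(t))$.
\end{lemma}

\begin{proof}
Introduce a variable $q_k$ for each monomial of degree between $2$ and $\max(\deg\Phi,\deg\psi)$, in order of increasing degree. The $k$-th monomial is a product $\pi_k$ of two variables taken from $y,q_1,\dots,q_{k-1}$. Write $\Phi$ and $\psi$ as affine functions $L(y,q)$ and $L'(y,q)$. With multipliers $\xi_k$, put
\[
\hat\Phi=L+\sum_k\xi_k(\pi_k-q_k),\qquad\hat\psi=L' .
\]
Along the path, give $q$ its true values, so the forces on $\xi$ vanish. Choose $\xi$ so that the forces on $q$ vanish. This is a triangular linear system with diagonal $-1$, so $\xi$ is a polynomial in $(y,U)$. By the chain rule, the forces on $y$ are unchanged.

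The new variables are bounded and Lipschitz in $t$. Write each as $M(y'-\frac12)$ with $M$ large. Then $y'$ and $y'+\dot y'$ lie in $[0,1]$, so the extended path is admissible. The new coordinates have zero force and do not contribute to the gap.
\end{proof}

\subsection{Two Constructions}

We use two kinds of coordinates.
\begin{itemize}
\item A \emph{corner} coordinate ($p,q,p',q',z$) is some $y_j$, and its \emph{count} is $e^ty_j$. Unless stated otherwise, $a_j=0$, so the count is constant. This is admissible when the force is nonpositive. When the force is zero, the count may be raised at any speed with $a_j\le1$.
\item A \emph{centered} coordinate ($w,v,\zeta$) is $4y_j-\frac32$, and it stays in $[0,1]$. If its force is $O(e^{-t})$, it may rest or move at any speed up to $1$. It may also move at \emph{full speed}, with $a_j\in\{0,1\}$, whenever the force is zero or points in the direction of motion. At full speed it crosses $[0,1]$ in time $\log(5/3)<1$.
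\end{itemize}

\paragraph{Pumping}
Suppose the objective contains $-\Sigma$, where $\Sigma=pw+q(1-w)$. Start with $w=0$ and equal counts for $p$ and $q$. A \emph{pump cycle} has four phases of unit length: raise the count of $p$ by one, move $w$ to $1$, raise the count of $q$ by one, and move $w$ back to $0$. The forces on $p$ and $q$ are $-w$ and $-(1-w)$. They are nonpositive, and each vanishes while its count is raised. The force on $w$ is $q-p$, of size at most $e^{-t}$. So the cycle is admissible, and it raises both counts by one.

\paragraph{Firing}
Let $\mu(v)=3v^2-2v^3$ and $W=(z-\zeta)^2(z+2\zeta)$, so that
\[
\mu'(0)=\mu'(1)=0,\qquad\partial_zW=3(z^2-\zeta^2),\qquad\partial_\zeta W=-6\zeta(z-\zeta).
\]
Suppose $\Phi_t$ is $\mu(v)(\Theta-W)$ plus terms free of $v,z,\zeta$, where $\Theta$ is also free of them. Outside firings we keep $\zeta=z$, so that $W$ and $\nabla W$ vanish. The force on $v$ always vanishes at $v\in\{0,1\}$.

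Let $v(t_1)=0$, and suppose $\Theta\ge\mathcal E$ on $[t_1+1,t_1+2]$, where $0<\mathcal E\le e^{-3}$. Suppose also that the count of $z$ is at most $e^{t_1+1}\mathcal E^{1/3}$. A \emph{firing} has three phases.
\begin{enumerate}
\item On $[t_1,t_1+1]$, the forces on $v,z,\zeta$ vanish. Move $\zeta$ to $0$. Raise the count of $z$ linearly so that $z(t_1+1)=\mathcal E^{1/3}$. This needs only $a_z\le e\,\mathcal E^{1/3}\le1$.
\item On $[t_1+1,t_1+2]$, move $v$ to $1$ at full speed. Its force is $\mu'(v)(\Theta-z^3)\ge0$. The force on $\zeta$ is zero, and the force on $z$ is nonpositive.
\item From $t_1+2$, move $\zeta$ up at full speed until it meets $z$, which happens before $t_1+3$. Its force is $6\zeta(z-\zeta)\ge0$, and the force on $z$ is nonpositive.
\end{enumerate}
When $\zeta=z/2$ in the third phase, the force on $\zeta$ is $\frac32z^2$. At that time,
\begin{equation}\label{eq:spike}
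G_{\Phi_t}(y(t))\ge z^2\ge e^{-4}\mathcal E^{2/3}.
\end{equation}
Later, $v$ can be \emph{reset} to $0$ at full speed, during any unit interval on which $\Theta\le0$.

\subsection{Proof of Theorem~\ref{thm:lower}}

All paths start at a large time $t_0$.

\paragraph{Part (a)}
Take $\Phi=-\Sigma$ and $\psi=0$, and repeat the pump cycle forever. Both counts grow like $t/4$, so $G_\Phi\ge\Sigma\asymp te^{-t}$. Since $\Phi$ is quadratic, Lemma~\ref{lem:real} applies with two players. In the one-state game with reward $R$, the payoffs tend to $0$. Both $-R(x_n)$ and $\NG(x_n)\ge G_R(x_n)/2$ are $\Omega(\log n/n)$.

\paragraph{Part (b)}
Let $\Sigma'=p'w+q'(1-w)$, $\psi=0$ and
\[
\Phi=-(1-\mu(v))\Sigma-\mu(v)(\Sigma'+W),\qquad\text{so that }\Theta=\Sigma-\Sigma' .
\]
Suppose $v=w=0$ and the counts of $p,q,p',q'$ all equal $M$. Perform the following steps.
\begin{enumerate}
\item Run $M$ pump cycles on $(p,q)$. Then $\Theta=Me^{-t}$.
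\item Fire at the current time $t_1$, with $\mathcal E=Me^{-t_1-2}$.
\item With $v=1$, run $M$ pump cycles on $(p',q')$. Then $\Theta=0$.
\item Reset $v$.
\end{enumerate}
Throughout, the force on $w$ is at most $e^{-t}$ in size, and the forces on $p,q,p',q'$ are nonpositive. These steps take time $8M+4$ and double the four counts. Repeat them for $M=1,2,4,\dots$, starting from $z=\zeta=0$.

At the firings, $t_1\asymp M$, so $\mathcal E\asymp t_1e^{-t_1}$. The target counts $e^{t_1+1}\mathcal E^{1/3}$ of $z$ increase, as required. By \eqref{eq:spike}, the gap is $\Omega((te^{-t})^{2/3})$ along a sequence of times. Apply Lemmas~\ref{lem:deg} and~\ref{lem:real}. Rounding $e^t$ to an integer $n$ changes the gap by only $O(1/n)$, which proves (b).

\paragraph{The game for parts (c) and (d)}
The states are a main state $\star$, an absorbing state, and a deterministic cycle $j\mapsto j+1$ on $\mathbb Z/k\mathbb Z$, with $k\ne2$. Rewards vanish outside $\star$. At $\star$, let $(1-\delta)r_\star=R$. Play moves from $\star$ to state $0$ of the cycle with probability $\frac12+\theta R'$, and otherwise to the absorbing state. Here $\theta>0$ is small enough for this to be a probability. Then $V_\star(x)=R(x_\star)$, so $\NG(x)\ge G_R(x_\star)/m$.

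Let $\omega=e^{2\pi i/k}$. Start with the estimate $0$ at the absorbing state and $\operatorname{Re}(\omega^jZ_0)$ at state $j$. The estimates on the cycle are then $\operatorname{Re}(\omega^jZ_n)$, where
\[
Z_{n+1}=\big(1-\gamma_n(1-\delta\omega)\big)Z_n .
\]
No factor vanishes, and $\sum_{l\ge n}\gamma_l^2=O(1/n)$. So we can choose $Z_0$ such that $\delta\theta Z_n=e^{-(1-\delta\omega)\Gamma_n}(1+O(1/n))$. Up to an additive constant, the auxiliary game at $\star$ is $R+U_nR'$ with $U_n=\delta\theta\operatorname{Re}Z_n$.

Let $\Gamma(t)$ interpolate $\Gamma(\log n)=\Gamma_n$ affinely. It is $c$-Lipschitz for large $t$. The hypothesis of Lemma~\ref{lem:real} on $U_n$ holds with
\[
U(t)=e^{-\lambda_k\Gamma(t)}\cos(\varpi_k\Gamma(t)),\qquad
\lambda_k=1-\delta\cos\tfrac{2\pi}k,\quad\varpi_k=\delta\sin\tfrac{2\pi}k .
\]

\paragraph{Part (c)}
Take $k=1$, $\Phi=-\zeta^2/2$, $\psi=\zeta$ and the path $\zeta=U(t)=e^{-(1-\delta)\Gamma(t)}$. The force is zero, so the path is admissible, and $G_\Phi\ge\zeta$. Since $c(1-\delta)<1$, we have $1/n=o(e^{-(1-\delta)\Gamma_n})$. Lemma~\ref{lem:real} with two players gives the bound on $\NG(x_n)$. The estimate $\operatorname{Re}Z_n$, whose limit is $0$, gives the bound on $\|u_n-u^*\|$.

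\paragraph{Part (d)}
Choose $k$ so large that $\lambda_k<\lambda$, $c\lambda_k<1$ and $2c\varpi_k\le1$. Take $\Phi=-\mu(v)W$ and $\psi=\mu(v)$, so that $\Theta=U$. Start from $v=z=\zeta=0$.

Each time $\varpi_k\Gamma$ first reaches a new multiple of $2\pi$, say at $t_1$, fire with $\mathcal E=e^{-\lambda_k\Gamma(t_1)}/20$. This is allowed, since $U\ge e^{-2}\cos(1)\,e^{-\lambda_k\Gamma(t_1)}\ge\mathcal E$ on $[t_1,t_1+2]$. The target counts of $z$ increase because $c\lambda_k<1$. Reset $v$ when $\varpi_k\Gamma$ reaches the next odd multiple of $\pi$. This happens after the firing has ended, and $U\le0$ for a unit of time afterwards.

Apply Lemmas~\ref{lem:deg} and~\ref{lem:real}, noting that $G_{\hat\Phi}\ge G_{\hat\Phi_t}-O(|U|)$. By \eqref{eq:spike}, along a subsequence,
\[
\NG(x_n)\ge\Omega(e^{-2\lambda_k\Gamma_n/3})-O(e^{-\lambda_k\Gamma_n})-O(1/n).
\]
For large $n$ this exceeds $e^{-2\lambda\Gamma_n/3}$. \qed

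\section{A Lower Bound for Asynchronous Fictitious Play}\label{app:async}

We prove Theorem~\ref{thm:async}. We choose, in this order, a large integer $N_0$, a small $\theta>0$, a small $\varrho>0$ and a large integer $Q$. The constants $C,c_1,c_2$ do not depend on these four parameters. The states are $0$ and $1$. Let $N$ be the number of visits to state $1$ before the current stage, and let $N_j=N_0Q^j$. \emph{Quiet phase} $j$ consists of the stages with $N_j\le N<2N_j$. \emph{Burst} $j$ consists of those with $2N_j\le N<N_{j+1}$.

We describe a plan of play and show that, with positive probability, all its actions are best responses. The tie-breaking rule follows the plan for as long as this is so.

\paragraph{State 1}
Use the construction of Lemma~\ref{lem:real} in the local time $t=\log N$, with $m=4$, $\Phi=-\mu(v)p$ and $\psi=\mu(v)$. Put $(1-\delta)r_1=R$ and $P_{11}=\frac14-\theta R'$. The path starts at $t_0=\log N_0$ with $v=p=1$. For each $j\ge0$, it proceeds as follows.
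\begin{itemize}
\item It keeps $v=1$ during quiet phase $j$.
\item At the start of burst $j$, it moves $v$ to $0$ at full speed.
\item On $[\log N_{j+1}-2,\log N_{j+1}-1]$, it raises $p$ to $\varrho^{j+1}$.
\item It then moves $v$ to $1$ at full speed.
\end{itemize}
For large $Q$, the last three steps lie in burst $j$, in this order, and the count of $p$ increases. While $v>0$ around quiet phase $j$, we have $\varrho^j/10\le p\le\varrho^j$.

The force on $p$ is $-\mu(v)$, and the force on $v$ is $\mu'(v)(U-p)$. So the path is admissible with $K=0$, provided that
\begin{equation}\label{eq:need}
\varrho^{j+1}\le U\le\varrho^j/10\qquad\text{during burst }j .
\end{equation}
If also $|U|\le1$ at all stages, then \eqref{eq:sign} holds with $K'=CN_0$. We fix this $K'$, and a corresponding payoff for the setup action. Then $R$ and $R'$ are bounded in terms of $N_0$ alone.

\paragraph{State 0}
Only two players have a choice, in $\{0,\dots,Q\}$, and the prior is action $0$. Let $J(a,b)=Q\,1_{a=b}-1$ if $ab\ne0$, and $J(a,b)=0$ otherwise. Put
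\[
(1-\delta)r_0=-J/Q,\qquad P_{01}=\theta(2+J)/Q .
\]
In bursts, the two players repeat the round $(1,1),\dots,(Q,Q)$, and they always finish a round that they have started. Otherwise they play $(0,0)$. For small $\theta$, both $P_{11}$ and $P_{01}$ lie in $(0,\frac12]$, so the game is ergodic.

\paragraph{The estimates}
Start from the zero estimate, and let $\chi_n=u_{n,0}-u_{n,1}$. Then
\[
\chi_{n+1}=\Big(1-\frac{\lambda_n}{n+1}\Big)\chi_n+\frac{\iota_n}{n+1},\qquad
\iota_n=-\frac{J(x_{n,0})}Q-R(x_{n,1}),
\]
where $\lambda_n=1-\delta\big(P_{11}(x_{n,1})-P_{01}(x_{n,0})\big)\in[\frac12,\frac32]$. By induction, $|\chi_n|\le2\sup_k|\iota_k|$, which is bounded in terms of $N_0$. We take $\theta$ so small that $U=\delta\theta\chi_n$ always satisfies $|U|\le1$.

Up to additive constants, the auxiliary games are $R+UR'$ at state $1$ and $-(1+U)J/Q$ at state $0$. Against the common empirical action at state $0$, a least used nonzero action minimizes $J$. So does action $0$ when the nonzero actions have been used equally often. Thus the plan at state $0$ always consists of best responses, and it remains to verify \eqref{eq:need}.

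\paragraph{Length of the phases}
Start in state $1$, and condition on spending the first $N_0$ stages there. This has positive probability. Let $\tau_j$ and $\tau'_j$ be the stages at which burst $j$ begins and ends, and let $\tau'_{-1}=N_0$.

Each visit to state $1$ is followed, with probability at least $\frac12$, by a stay in state $0$ of geometric length. The mean length is at most $1/\theta$ in a burst. It is $Q/(2\theta)$ in a quiet phase, apart from the stays affected by an unfinished round. There are none of those for $j=0$, and at most $Q\le N_j/N_0$ for $j\ge1$. By Chernoff bounds and a union bound over $j$, if $N_0$ is large, then with conditional probability at least $\frac12$,
\begin{equation}\label{eq:tau}
N_{j+1}/C\le\theta\tau_j\le\theta\tau'_j\le CN_{j+1}\qquad\text{for all }j\ge0 .
\end{equation}
We work on this event.

\paragraph{Verification of \eqref{eq:need}}
Before $\tau_0$ we have $J(x_{n,0})=0$. After $\tau_j$, state $0$ has been visited $M\ge\tau_j-2N_j\ge N_{j+1}$ times. The counts of its nonzero actions differ by at most one, so $0\le J(x_{n,0})/Q\le Q/M^2\le1/N_{j+1}$. Together with the estimate for $R$ in Lemma~\ref{lem:real}, this gives
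\[
|\iota_n-\mu(v)p|\le C/N\qquad\text{whenever }N\ge N_0 .
\]
Take $Q\varrho\ge1$ and $N_0$ large. From stage $\tau'_{j-1}$ on, we then have $-C\varrho^j/N_0\le\iota_n\le2\varrho^j$. During quiet phase $j$, we also have $\iota_n\ge\varrho^j/20$.

Solving the recursion gives $\chi_n=\sum_{k<n}\omega_{k,n}\iota_k$, with nonnegative weights such that
\[
\sum_{k<T}\omega_{k,n}\le C(T/n)^{1/2}\quad(1\le T\le n),\qquad
\omega_{k,n}\ge\frac1{Cn}\Big(\frac kn\Big)^{1/2}.
\]
Let $n$ lie in burst $j$. By \eqref{eq:tau}, the stages before $\tau'_{j-1}$ contribute, in absolute value, at most
\[
C\sum_{i<j}\varrho^iQ^{-(j-i)/2}+C\sup_k|\iota_k|\,Q^{-(j+1)/2}.
\]
As $Q\to\infty$, this is $o(\varrho^j)$ uniformly in $j$. For large $Q$, quiet phase $j$ contains the stages in $[\tau_j/2,\tau_j)$, and by \eqref{eq:tau} they carry total weight at least $1/C$. Hence, for large $N_0$ and $Q$,
\[
c_1\varrho^j\le\chi_n\le c_2\varrho^j\qquad\text{during burst }j,
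\]
with $c_1>0$. Choosing $\theta\le1/(10c_2)$ and $\varrho\le\delta\theta c_1$ gives \eqref{eq:need}.

\paragraph{The Nash gap}
At stage $\tau_j$, the path has $v=1$ and $p\ge\varrho^j/10$. Let one player replace the $p$-coordinate of her actions at state $1$ by $0$. This leaves the transitions unchanged and raises $R$ by $\frac14p\,(1-o(1))$ as $j\to\infty$. So $\NG(x_{\tau_j})\ge\varrho^j/50$ for large $j$. Finally $\tau_j\ge Q^j$, and we may take $Q^{-\epsilon}<\varrho$. Then $\NG(x_{\tau_j})\ge\tau_j^{-\epsilon}$ for all large $j$. \qed

\section{Technical Lemmas}\label{app:tech}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $z$ be a locally Lipschitz function with values in $\R^S$, and let $[z]=\max(0,\max_sz_s)$. For almost every $t$, either $[z]=\frac d{dt}[z]=0$, or $\frac d{dt}[z]=\dot z_s$ for some $s$ with $z_s=[z]$. Consequently, suppose $\dot z\le-\gamma(\Id-\delta P)z+h$, where $P(t)$ is stochastic and $\gamma(t),h(t)\ge0$ are scalars. Then $\frac d{dt}[z]\le-(1-\delta)\gamma[z]+h$ almost everywhere.
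\end{lemma}

\begin{proof}
Consider a time at which $z$ and $[z]$ are differentiable. One of the nonnegative functions $[z]$ and $[z]-z_s$ vanishes there, so its derivative vanishes too. The second claim follows from $(Pz)_s\le[z]$.
\end{proof}

The next lemma uses two facts about semi-algebraic sets \citep[Proposition~8.1.13 and Section~2.6]{BCR}. First, if $\bar x$ lies in the closure of a semi-algebraic set, there is a real analytic curve $x(\tau)$, $|\tau|<1$, with $x(0)=\bar x$ and $x(\tau)$ in the set for $\tau>0$. Second, a semi-algebraic function of $\ell>0$ that tends to $0$ as $\ell\to0$ is at most $\ell^\eta$ near $0$, for some $\eta>0$.

\begin{lemma}[\L{}ojasiewicz inequality with constant one]\label{lem:loja}
Let $F$ be a polynomial on $X$, let $F^*\in\R$, and put $\ell(x)=F^*-F(x)$. There are $\eta,\ell_0>0$ such that, whenever $0<\ell(x)\le\ell_0$, some $y\in X$ satisfies
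\[
\|y-x\|\le\ell(x)^\eta,\qquad\nabla F(x)\cdot(y-x)\ge\ell(x)-\ell(x)^{1+\eta}.
\]
\end{lemma}

\begin{proof}
On $\{x\in X:\ell(x)>0\}$, define the semi-algebraic function
\[
\theta(x)=\min_{y\in X}\max\Big\{\|y-x\|,\ 1-\frac{\nabla F(x)\cdot(y-x)}{\ell(x)}\Big\}\in[0,1].
\]
It suffices to show that $\theta(x)\to0$ as $\ell(x)\to0$. Indeed, the second fact then applies to $\ell\mapsto\sup\{\theta(x):0<\ell(x)\le\ell\}$, where the supremum of the empty set is $0$.

Suppose not. By compactness and the first fact, there are $\theta_0>0$ and an analytic curve with $\ell(x(0))=0$ such that $x(\tau)\in X$, $\ell(x(\tau))>0$ and $\theta(x(\tau))\ge\theta_0$ for $\tau>0$. Write $\ell(x(\tau))=L\tau^k+O(\tau^{k+1})$, with $L>0$ and $k\ge1$. Put $d=-\frac\tau k\,x'(\tau)$. Then $\|d\|=O(\tau)$ and
\[
\nabla F(x)\cdot d=\frac\tau k\,\frac{d}{d\tau}\ell(x(\tau))=L\tau^k+O(\tau^{k+1}).
\]
The coordinates of $x+d$ sum to one for each player. A coordinate of $x(\tau)$ that vanishes identically also vanishes in $x+d$. Any other coordinate has the form $b\tau^j+O(\tau^{j+1})$ with $b>0$ and $j\ge0$. The corresponding coordinate of $x+d$ is
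\[
b\,(1-j/k)\,\tau^j+O(\tau^{j+1}).
\]
For small $\tau$ this is positive if $j<k$, and it is $O(\tau^{k+1})$ if $j\ge k$. So $x+d$ is within $O(\tau^{k+1})$ of a point $y\in X$. This point shows that $\theta(x(\tau))=O(\tau)$, a contradiction.
\end{proof}

\begin{lemma}[Peaks of the gap]\label{lem:convex}
Let $F$ be a polynomial on $X$, and let $0<\epsilon\le\frac12$ and $0<\rho\le1$. Let $x:[-1,1]\to X$ be Lipschitz, with $x'=a-x$ and $a(h)\in X$. Suppose that, almost everywhere,
\[
\nabla F(x)\cdot(a-x)\ge G_F(x)-\epsilon-\rho|h|,\qquad|F(x(h))-F(x(0))|\le\rho .
\]
Then $G_F(x(0))\le C(\rho^{2/3}+\epsilon\log(1/\epsilon))$. If $\deg F\le2$, then $\rho^{2/3}$ can be replaced by $\rho$. The constant $C$ depends only on $X$ and on bounds for the degree and coefficients of $F$.
\end{lemma}

\begin{proof}
Use the time $\tau=1-e^{-h}\in[-\frac12,\frac12]$, and put $\phi(\tau)=F(x(h))$ and $H(\tau)=e^hG_F(x(h))$. Then $H$ is Lipschitz. Since $e^h\le2$ and $|h|\le2|\tau|$,
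\begin{equation}\label{eq:phi}
\phi'(\tau)\ge H(\tau)-2\epsilon-4\rho|\tau| .
\end{equation}

Let $h_1<h_2$, with corresponding times $\tau_j$ and points $x_j$. Since $(e^hx)'=e^ha$, there is $\bar a\in X$ with $e^{h_2}x_2-e^{h_1}x_1=(e^{h_2}-e^{h_1})\bar a$. This can be rewritten in two ways:
\[
x_2-x_1=(\tau_2-\tau_1)\,e^{h_1}(\bar a-x_1)=(\tau_2-\tau_1)\,e^{h_2}(\bar a-x_2).
\]
Hence $\nabla F(x_j)\cdot(x_2-x_1)\le(\tau_2-\tau_1)H(\tau_j)$ for both $j=1$ and $j=2$. The trapezoid rule on the segment $[x_1,x_2]$ gives
\begin{equation}\label{eq:hh}
\frac{\phi(\tau_2)-\phi(\tau_1)}{\tau_2-\tau_1}\le\frac{H(\tau_1)+H(\tau_2)}2+L(\tau_2-\tau_1)^2 .
\end{equation}
Here $L$ is controlled by the third derivatives of $F$, and $L=0$ if $\deg F\le2$.

For $0<\tau\le\frac12$, let $M(\tau)=(\phi(\tau)-\phi(-\tau))/(2\tau)$. By \eqref{eq:phi} and \eqref{eq:hh}, almost everywhere,
\[
\tau M'(\tau)=\frac{\phi'(\tau)+\phi'(-\tau)}2-M(\tau)\ge-2\epsilon-4\rho\tau-4L\tau^2 .
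\]
Divide by $\tau$ and integrate from $\epsilon T$ to $T$, where $0<T\le\frac12$. We have $M(T)\le\rho/T$, and $M(\epsilon T)\ge H(0)-C\epsilon$ by \eqref{eq:phi}. Therefore
\[
G_F(x(0))=H(0)\le\frac\rho T+4\rho T+2LT^2+C\epsilon\log\frac1\epsilon .
\]
Take $T=\rho^{1/3}/2$ in general, and $T=\frac12$ when $L=0$.
\end{proof}

\end{document}
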